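\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\head}[1]{\par\medskip\noindent\textbf{#1}\par\nopagebreak\noindent\ignorespaces}

\begin{document}
\title[Universality at the Edge]{A Short Proof of Universality at the Edge of the Spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lubinsky proved that a regular measure on $[-1,1]$ has the Bessel kernel as
its scaling limit at $1$, provided that near $1$ it is a Jacobi weight times a
function that is positive and continuous at $1$. We give a short proof of this
theorem. Subtracting two reproducing formulas, one for the given measure and
one for a Jacobi weight, reduces it to the Cauchy--Schwarz inequality and the
Mehler--Heine formula. No prior asymptotics or bounds for the Christoffel
functions of the measure are needed.
\end{abstract}
\maketitle

\section{Results}

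Consider a finite positive Borel measure $\mu$ on $(-1,1)$ with infinite
support, and write $w=d\mu/dx$ for the density of its absolutely continuous
part. Its orthonormal polynomials $p_n(x)=\gamma_nx^n+\cdots$, $\gamma_n>0$,
give rise to the kernels
\[
K_n(x,y)=\sum_{j=0}^{n-1}p_j(x)p_j(y),\qquad
\widetilde K_n(x,y)=w(x)^{1/2}w(y)^{1/2}K_n(x,y).
\]
The first has the reproducing property: $\int K_n(x,t)R(t)\,d\mu(t)=R(x)$ for
all complex $x$ and all polynomials $R$ of degree less than $n$.

One calls $\mu$ \emph{regular} if $\gamma_n^{1/n}\to2$.\footnote{The limit is
misprinted as $1/2$ in \cite{L1}. Every measure on $[-1,1]$ has
$\liminf\gamma_n^{1/n}\ge1/\operatorname{cap}(\operatorname{supp}\mu)\ge2$
\cite[Chapter~1]{ST}. This also shows that a regular measure has support
$[-1,1]$, since proper closed subsets have smaller capacity.}
A standard equivalent form of this condition \cite[Theorem~3.2.3]{ST}, which
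serves as the definition in the survey \cite{L4}, is
\begin{equation}\label{reg}
\lim_{n\to\infty}\Bigl(\sup_{P\ne0,\ \deg P\le n}
\frac{\|P\|_\infty}{\|P\|_\mu}\Bigr)^{1/n}=1 .
\end{equation}
Here $\|\cdot\|_\infty$ is the supremum norm on $[-1,1]$ and $\|\cdot\|_\mu$
is the norm of $L_2(\mu)$.

Near the endpoint $1$, the behavior of $\widetilde K_n$ is described by the
Bessel kernel
\[
\mathbb J_\alpha(a,b)=
\frac{J_\alpha(\sqrt a)\sqrt b\,J_\alpha'(\sqrt b)
-J_\alpha(\sqrt b)\sqrt a\,J_\alpha'(\sqrt a)}{2(a-b)},
\]
where $J_\alpha$ is the Bessel function of the first kind. The kernel is
extended by continuity to $a=b$ and, when $\alpha\ge0$, to $ab=0$. Kuijlaars
and Vanlessen \cite{KV} established this, with a rate, for a Jacobi weight
times a positive analytic function, by Riemann--Hilbert analysis. Lubinsky
\cite[Theorem~1.2]{L1} then proved:

\head{Theorem 1.1}
\textit{Let $\alpha,\beta>-1$, and let $\mu$ be a regular measure on $(-1,1)$.
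Suppose that on some interval $J=[1-\rho,1]$, $\rho>0$, the measure $\mu$ is
absolutely continuous, with
\[
w(x)=h(x)(1-x)^\alpha(1+x)^\beta,
\]
where $h$ is continuous at $1$ and $h(1)>0$. Then
\begin{equation}\label{main}
\lim_{n\to\infty}\frac1{2n^2}\widetilde K_n
\Bigl(1-\frac a{2n^2},1-\frac b{2n^2}\Bigr)=\mathbb J_\alpha(a,b).
\end{equation}
The convergence is uniform for $a,b$ in compact subsets of $(0,\infty)$, and
in compact subsets of $[0,\infty)$ when $\alpha\ge0$.}
\medskip

The proof in \cite{L1} begins with matching upper and lower estimates for the
Christoffel function $1/K_n(x,x)$. It then leaves the diagonal through a
localization theorem, which uses an auxiliary dominating measure, and a
separate smoothing theorem. The limit for the Jacobi weight is quoted from
\cite{KV}.

Later work has reached more general measures with heavier tools. Lubinsky
\cite{L3} derived the edge limit from its diagonal case using entire
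functions, and Danka \cite{D} verified the diagonal case for regular measures
on general compact sets. Eichinger, Luki\'c and Woracek \cite{ELW} found
necessary and sufficient local conditions by means of de Branges spaces. Their
scale is expressed through $K_n(1,1)$, whose growth must still be determined
to obtain \eqref{main}.

Our purpose is to prove Theorem 1.1 directly. The three stages of \cite{L1}
are replaced by one identity, \eqref{id} below, which treats diagonal and
off-diagonal values together.

\head{Remarks}
(a) Besides \eqref{reg}, we quote only classical formulas for Jacobi
polynomials and Bessel functions. No result of \cite{L1} or \cite{KV} is used.

\noindent
(b) Theorem 3.1 gives the limit of $K_n$ for complex $a,b$, an extension
indicated in \cite{L1}. The asymptotics of the Christoffel function are its
special case $a=b$.

\noindent
(c) Several ingredients have earlier sources. Comparison with a Jacobi weight
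under the hypothesis of regularity is Lubinsky's idea \cite{L1,L2}. Damping by
a high power of a fixed polynomial, combined with \eqref{reg}, is the device
of M\'at\'e, Nevai and Totik \cite{MNT}, and \cite{L1} applies it to the
Christoffel function. Stability of the model kernel under small changes of
degree also underlies the comparison theorems of Kro\'o and Lubinsky
\cite{KL}. Testing an approximate reproducing kernel against the true one is
familiar for Bergman kernels; see Berman, Berndtsson and Sj\"ostrand
\cite{BBS}. Our contribution is to put the damping factor into both
reproducing formulas, with the Jacobi degree raised in one and lowered in the
other. We have not found this argument in the literature.
\medskip

Section 2 computes the limit for one Jacobi weight. Section 3 transfers it to
$\mu$ and proves Theorem 1.1. We abbreviate
\[
x_a=1-\frac a{2n^2},
\]
and let $a,b$ range over a fixed disk $\{z\in\mathbb C:|z|\le A\}$, with $A>0$
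arbitrary. All $O$ and $o$ terms refer to $n\to\infty$ and are uniform in
$a,b$. The letter $C$ stands for positive constants, which may change from
line to line but do not depend on $n,a,b$ or on the parameters
$\varepsilon,\delta$ introduced below.

\section{Jacobi kernels}

Our model measure is
\[
d\nu(t)=(1-t)^\alpha\,dt\quad\text{on }(-1,1).
\]
Its orthonormal polynomials \cite[\S4.3]{Sz} and reproducing kernels are
\[
\pi_j=\Bigl(\frac{2j+\alpha+1}{2^{\alpha+1}}\Bigr)^{1/2}P_j^{(\alpha,0)},
\qquad L_m(x,y)=\sum_{j=0}^{m-1}\pi_j(x)\pi_j(y).
\]
The Jacobi polynomial $P_j^{(\alpha,0)}$ has leading coefficient
$2^{-j}\binom{2j+\alpha}{j}$, so $\nu$ is regular. Let $f$ be the entire
function $f(u)=u^{-\alpha/2}J_\alpha(\sqrt u)$. The Mehler--Heine formula
\cite[Theorem~8.1.1]{Sz} states that
\begin{equation}\label{MH}
\lim_{j\to\infty}j^{-\alpha}P_j^{(\alpha,0)}\Bigl(1-\frac u{2j^2}\Bigr)
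=2^\alpha f(u),
\end{equation}
uniformly for $u$ in bounded subsets of $\mathbb C$. Summing over $j$ gives
the following well-known limit.

\head{Theorem 2.1}
\textit{If $m=m(n)$ are positive integers with $m/n\to1$, then uniformly for
$|a|,|b|\le A$,
\[
\lim_{n\to\infty}\frac{L_m(x_a,x_b)}{n^{2\alpha+2}}=F(a,b):=
2^\alpha\int_0^1f(as^2)f(bs^2)\,s^{2\alpha+1}\,ds .
\]}
\head{Proof}
For $1\le j<m$, apply \eqref{MH} with the bounded arguments $u=aj^2/n^2$ and
$u=bj^2/n^2$. This gives
\[
\pi_j(x_a)\pi_j(x_b)=2^\alpha j^{2\alpha+1}
\Bigl[f\Bigl(\frac{aj^2}{n^2}\Bigr)f\Bigl(\frac{bj^2}{n^2}\Bigr)+r_j\Bigr],
\]
where $r_j$ is bounded and tends to $0$ as $j\to\infty$, uniformly in $n,a,b$.
Since $2\alpha+1>-1$, the errors $r_j$ and the constant term $\pi_0^2$
contribute $o(n^{2\alpha+2})$ to $L_m(x_a,x_b)$. The remaining terms, divided
by $n^{2\alpha+2}$, form a Riemann sum of mesh $1/n$ for $F(a,b)$. It
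converges uniformly. Indeed, for each $\eta\in(0,1)$, the integrands are
uniformly bounded and equicontinuous on $[\eta,2]$, while $[0,\eta]$
contributes at most $C\eta^{2\alpha+2}$ to both the sum and the integral.
$\blacksquare$

\section{Comparison}

\head{Theorem 3.1}
\textit{Let $\mu$ be regular, and suppose that $d\mu=g\,d\nu$ on
$J=[1-\rho,1]$, where $g$ is continuous at $1$ and $g(1)=1$. Then uniformly
for $|a|,|b|\le A$,
\[
\lim_{n\to\infty}\frac{K_n(x_a,x_b)}{n^{2\alpha+2}}=F(a,b).
\]}
\head{Proof}
By \eqref{reg} for $\mu$ and $\nu$, there are numbers $M_n\ge n$ with
$\log M_n=o(n)$ such that
\begin{equation}\label{sup}
\|R\|_\infty\le M_n\min\{\|R\|_\mu,\|R\|_\nu\}\quad\text{whenever }\deg R<2n .
\end{equation}
Set
\[
k=\bigl\lceil\sqrt{n\log M_n}\,\bigr\rceil,\qquad
q(t)=\Bigl(\frac{1+t}2\Bigr)^k .
\]
Then $k=o(n)$ and $\log M_n=o(k)$. Consequently
\begin{equation}\label{q}
q(x_a)=1+o(1),\qquad
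\theta^kM_n^2\to0\quad\text{for each fixed }\theta\in(0,1).
\end{equation}
Take $n$ so large that $k<n$. Write $x=x_a$, $y=x_b$, and
\[
P(t)=K_n(x,t),\qquad Q_\pm(t)=L_{n\pm k}(y,t).
\]
Since $\deg(qP)<n+k$, the kernel $Q_+$ reproduces $qP$ with respect to $\nu$.
Since $\deg(qQ_-)<n$, the kernel $P$ reproduces $qQ_-$ with respect to $\mu$.
Subtracting these two formulas gives
\begin{equation}\label{id}
q(y)K_n(x,y)-q(x)L_{n-k}(x,y)=\int qPQ_+\,d\nu-\int qPQ_-\,d\mu .
\end{equation}
To estimate the right-hand side, note that orthonormality and Theorem 2.1 give
\begin{equation}\label{norms}
\begin{aligned}
\|Q_\pm\|_\nu^2&=L_{n\pm k}(y,\bar y)\le Cn^{2\alpha+2},\\
\|Q_+-Q_-\|_\nu^2&=L_{n+k}(y,\bar y)-L_{n-k}(y,\bar y)=o(n^{2\alpha+2}).
\end{aligned}
\end{equation}

Fix $\varepsilon\in(0,\frac12)$, and choose $0<\delta<\min\{\rho,1\}$ so that
$|g-1|\le\varepsilon$ on $I=[1-\delta,1]$. On $I$ we have $0\le q\le1$ and
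$d\nu\le2\,d\mu$. By Cauchy--Schwarz and \eqref{norms}, the contribution of
$I$ to the right-hand side of \eqref{id} satisfies
\begin{align*}
\Bigl|\int_IqP\,(Q_+-gQ_-)\,d\nu\Bigr|
&\le\sqrt2\,\|P\|_\mu\bigl(\|Q_+-Q_-\|_\nu+\varepsilon\|Q_-\|_\nu\bigr)\\
&\le\bigl(o(1)+C\varepsilon\bigr)\,n^{\alpha+1}\|P\|_\mu .
\end{align*}
On $[-1,1]\setminus I$ we have $0\le q\le(1-\delta/2)^k$. Both measures are
finite, so by \eqref{sup}, \eqref{q} and \eqref{norms}, this set contributes
at most
\[
C(1-\delta/2)^kM_n^2\,\|P\|_\mu\bigl(\|Q_+\|_\nu+\|Q_-\|_\nu\bigr)
=o(n^{\alpha+1})\,\|P\|_\mu
\]
in absolute value. As $\varepsilon$ is arbitrary, the right-hand side of
\eqref{id} is $o(n^{\alpha+1})\|P\|_\mu$. Now $\|P\|_\mu^2=K_n(x,\bar x)$.
Divide \eqref{id} by $q(y)n^{2\alpha+2}$, and use \eqref{q} and Theorem 2.1,
to obtain
\begin{equation}\label{last}
\frac{K_n(x_a,x_b)}{n^{2\alpha+2}}
=F(a,b)+o(1)+o(1)\Bigl(\frac{K_n(x_a,x_{\bar a})}{n^{2\alpha+2}}\Bigr)^{1/2}.
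\end{equation}
Taking $b=\bar a$ shows that $X=K_n(x_a,x_{\bar a})/n^{2\alpha+2}\ge0$
satisfies $X\le C+\sqrt X$ for large $n$, so $X$ is bounded uniformly in $a$.
The last term of \eqref{last} is therefore $o(1)$ for all $a,b$ in the disk.
$\blacksquare$

\head{Proof of Theorem 1.1}
Multiplying $\mu$ by a positive constant affects neither regularity nor
$\widetilde K_n$, so we may assume $2^\beta h(1)=1$. Theorem 3.1 then applies
with $g(t)=h(t)(1+t)^\beta$. Let $a,b$ lie in a compact subset of
$(0,\infty)$, or of $[0,\infty)$ if $\alpha\ge0$. In either case
$(ab)^{\alpha/2}$ is bounded; it is read as $1$ when $\alpha=0$. Since
$w(x_a)=g(x_a)\bigl(a/(2n^2)\bigr)^\alpha$ and $g(x_a)\to1$, we have,
uniformly in $a,b$,
\begin{align*}
\frac{\widetilde K_n(x_a,x_b)}{2n^2}
&=\sqrt{g(x_a)g(x_b)}\;\frac{(ab)^{\alpha/2}}{2^{\alpha+1}}\;
\frac{K_n(x_a,x_b)}{n^{2\alpha+2}}\\
&\longrightarrow\frac{(ab)^{\alpha/2}}{2^{\alpha+1}}F(a,b)
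=\frac12\int_0^1J_\alpha(s\sqrt a)J_\alpha(s\sqrt b)\,s\,ds .
\end{align*}
The last expression is Lommel's integral for $\mathbb J_\alpha(a,b)$. To check
this for distinct $a,b>0$, put $u(s)=J_\alpha(s\sqrt a)$ and
$v(s)=J_\alpha(s\sqrt b)$. Bessel's equation gives
$\bigl(s(uv'-vu')\bigr)'=(a-b)suv$, and $s(uv'-vu')=O(s^{2\alpha+2})$ as
$s\to0$. Integration over $[0,1]$ yields the formula, and the remaining values
of $a,b$ follow by continuity. $\blacksquare$

\end{document}
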